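# Almost global stabilization of formations: treewidth, and a converse to the triangulated-formation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Belabbas and Başar proved that monotone gradient laws with an equivariant Morse potential stabilize planar formations on triangulated Laman graphs almost globally. They asked which rigid graphs admit such laws. We extend their theorem to every dimension $d$ and every graph of treewidth at most $d$, without monotonicity. For almost every target, no Morse hypothesis is needed. We also prove a converse: every Laman graph that is not triangulated has an open set of targets for which every attraction/repulsion law fails. This answers their question for minimally rigid graphs in the plane.

## 1. Setting and results

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges. Let $X$ be the space of configurations $p\in(\mathbb R^d)^V$ modulo translations, identified with the centred configurations. Put
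$$\rho(p)=(|p_i-p_j|^2)_{ij\in E},\qquad M=\rho(X).$$
The map $\rho$ is proper. A *target vector* is a point $t\in M$ with positive entries, and the *targets* are the points of $\rho^{-1}(t)$. An *orbit* is an $SO(d)$-orbit.

A *flex* of $p$ is a vector in $\ker d\rho(p)$. It is *trivial* if it comes from a rigid motion. We call $p$ *regular* if $d\rho(p)$ is onto; then $\rho(p)\in\operatorname{int}M$. If one configuration is regular, almost all are.

A *$d$-tree* is built from $K_d$ by repeatedly joining a new vertex to a $d$-clique. A *Laman graph* has $2n-3$ edges, with at most $2k-3$ on any $k\ge2$ vertices. Equivalently, by Laman's theorem, it has $2n-3$ edges and a regular planar configuration. The triangulated Laman graphs of [1] are the 2-trees.

We study the system of [1], written in squared distances:
$$\dot p_i=\sum_{j:\,ij\in E}u_{ij}(|p_i-p_j|^2)\,(p_j-p_i).\tag{1}$$
It is the flow $\dot p=-\nabla\Phi(p)$, where $\Phi(p)=\frac12\sum_e\int_{t_e}^{\rho_e(p)}u_e$.

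Let $I=\mathbb R$ or $I=(0,\infty)$. A *law for* $t\in(0,\infty)^E$ is a list of $C^1$ functions $u_e:I\to\mathbb R$ such that:

- **(L1)** $u_e(z)$ has the sign of $z-t_e$;
- **(L2)** $\int_{t_e}^zu_e\to\infty$ as $z\to\infty$, and also as $z\to0$ if $I=(0,\infty)$.

The state space is $\rho^{-1}(I^E)$, and the sublevel sets of $\Phi$ are compact. The monotone laws of [1] are a special case.

A *family* is a list of $C^1$ functions $u_e(z,t_e)$ on $I\times(0,\infty)$, with $\partial u_e/\partial t_e$ nowhere zero, that is a law for each $t$. Examples are the law $1-t_e/z$ of [1] and the *standard law* $k_e(z-t_e)$ with gains $k_e>0$.

A law *succeeds* if almost every trajectory converges to a target. A *trap* is a compact set $D$ of states that contains no target and satisfies $\min_D\Phi<\min_{\partial D}\Phi$. A trap contains a local minimum of $\Phi$, and the nonempty open set $\{p\in D:\Phi(p)<\min_{\partial D}\Phi\}$ is forward invariant. So a law with a trap does not succeed.

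We call $\Phi$ *Morse–Bott* if each critical point lies on a compact connected manifold $N$ of critical points along which $\ker\nabla^2\Phi=TN$. The equivariant Morse functions of [1] are the case where each $N$ is one orbit.

### Previous results

Chen, Belabbas and Başar [1] proved that a monotone law succeeds when $d=2$, $G$ is a 2-tree, the target triangles are nondegenerate and $\Phi$ is equivariant Morse. Chen [2] showed that the Morse hypothesis is generic for planar 2-trees. Two questions are left open in [1]: which rigid graphs admit a successful law, and whether the Morse property is generic for all rigid graphs.

Almost global convergence is also known for trees [3], for a single simplex [4], and for a triangle or tetrahedron with a pendant vertex [5]. For complete graphs, the standard potential with equal gains can have spurious local minima [6]. It has none when the ambient dimension exceeds that of the target, by work of Yan and Zhao [7] following [6, 8]. Belabbas [9] found an obstruction for a *directed* formation. Controllers with extra states and communication can succeed on every connected graph [10], but they are not of the form (1).

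To my knowledge, the case of general 3-trees in $\mathbb R^3$ was open, and no undirected graph was known on which every law (1) fails.

### New results

**Theorem 1.** For every $G$, every $d$ and every family, $\Phi$ is Morse–Bott for almost every $t\in(0,\infty)^E$.

**Theorem 2.** Let $G$ have treewidth at most $d$.

**(a)** Take a target vector and a law for it with Morse–Bott potential. At every equilibrium that is not a target, $\nabla^2\Phi$ has a negative eigenvalue. For an open set of initial conditions of full measure, the trajectory converges exponentially to a target.

**(b)** For every family, these conclusions hold with $t=\rho(q)$ for almost every $q\in X$.

**(c)** If $d=2$, $G$ is a 2-tree and $I=(0,\infty)$, the first conclusion of (a) holds for every target vector and every law. If the law is analytic, it succeeds.

**(d)** Fix gains $k_e>0$. For almost every $t\in(0,\infty)^E$, realizable or not, every second-order critical point of $\sum_ek_e(\rho_e-t_e)^2$ is a global minimum.

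**Theorem 3.** Suppose that either

- $d=2$ and $G$ is a Laman graph that is not a 2-tree, or
- $d\ge2$ and $G$ is $K_{d+2}$ with one edge subdivided.

Then there is a nonempty open set $T\subset\mathbb R^E$ of target vectors such that every law for every $t\in T$ has a trap.

Here the law may be designed with knowledge of the whole graph and the whole vector $t$. The second case shows that the treewidth bound in Theorem 2 is sharp for every $d\ge2$. Theorems 1–3 give the following classification.

**Corollary.** For a Laman graph in the plane, the following are equivalent:

1. it is triangulated;
2. every family succeeds for almost every target vector;
3. the target vectors that admit some successful law are dense in $M$.

A weaker converse holds for all rigid graphs in both physical dimensions.

**Theorem 4.** Let $d\in\{2,3\}$. Let $G$ be generically rigid in $\mathbb R^d$, with $n>d$, and not a $d$-tree. Then for suitable positive gains, the standard law for $t=\rho(q)$ has a trap for all $q$ in a nonempty open set. For $d=2$ the same holds for every connected graph of treewidth greater than 2.

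Section 7 shows that "Morse–Bott" cannot be replaced by "equivariant Morse" in Theorem 1, which answers the second question of [1] negatively. It also shows that "almost every" cannot be removed from Theorem 2(b).

I do not decide which redundantly rigid graphs, or which minimally rigid graphs with $d\ge3$, admit a successful law tailored to each generic target. Standard facts about semialgebraic sets are used as in [11].

## 2. Proof of Theorem 1

Put $B(p,w)=(\langle p_i-p_j,w_i-w_j\rangle)_{ij\in E}$. For $\omega\in\mathbb R^E$, let $A(\omega)$ be the symmetric operator on $X$ with $\langle A(\omega)p,w\rangle=\omega\cdot B(p,w)$. With $z=\rho(p)$, $\omega=u(z,t)$ and $\Delta=\operatorname{diag}(\partial u_e/\partial z)$, we have
$$\nabla\Phi(p)=A(\omega)p,\qquad \nabla^2\Phi(p)\,w=A(\omega)w+A\big(2\Delta B(p,w)\big)p.\tag{2}$$

**The exceptional set.** Partition $\mathbb R^E$ into finitely many analytic submanifolds $S$ on each of which $\operatorname{rank}A(\omega)$ is constant. This is possible because the rank loci are semialgebraic. Over each $S$ consider the vector bundles
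$$\mathcal K_S=\{(\omega,p):\omega\in S,\ A(\omega)p=0\},\qquad \mathcal N_S=\{(\omega,z):\omega\in S,\ z\perp T_\omega S\}.$$
Then $\dim\mathcal N_S=m$, and
$$T_{(\omega,p)}\mathcal K_S=\{(\omega',w):\omega'\in T_\omega S,\ A(\omega')p+A(\omega)w=0\}.\tag{3}$$
Indeed, the right side contains the left and has dimension at most $\dim S+\dim\ker A(\omega)$.

Pairing the equation in (3) with $p$ gives $\omega'\cdot\rho(p)=0$ for all $\omega'\in T_\omega S$. Hence $\pi_S(\omega,p)=(\omega,\rho(p))$ is an analytic map $\mathcal K_S\to\mathcal N_S$.

Since $\partial u_e/\partial t_e\ne0$, the equation $\omega=u(z,t)$ defines a $C^1$ function $t=\tau(\omega,z)$ on an open set $O$. Its derivative vanishes on $(\omega',z')$ exactly when $\omega'=\Delta z'$. Let $\tau_S$ be its restriction to $\mathcal N_S\cap O$, a $C^1$ map between $m$-manifolds.

Call $t$ *exceptional* if, for some $S$, it is a critical value of $\tau_S$ or the image under $\tau_S$ of a critical value of $\pi_S$. The exceptional set is null, by Sard's theorem and because $\tau_S$ maps null sets to null sets.

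**Nondegeneracy.** Let $t$ be nonexceptional and let $p$ be critical, with $z$ and $\omega\in S$ as above. Then $\tau_S(\omega,z)=t$. So $d\tau_S$ is invertible at $(\omega,z)$, and $(\omega,z)$ is a regular value of $\pi_S$.

Write $K=\ker A(\omega)$. The fibre $N=\{\tilde p\in K:\rho(\tilde p)=z\}$ is then a compact manifold of critical points, with
$$T_pN=\{w\in K:B(p,w)=0\}.$$
Since $d\pi_S$ is onto, its image contains $\{0\}\times(T_\omega S)^\perp$. Therefore
$$B(p,K)=(T_\omega S)^\perp.\tag{4}$$

Let $w\in\ker\nabla^2\Phi(p)$, and put $z'=2B(p,w)$ and $\omega'=\Delta z'$. By (2), $A(\omega)w+A(\omega')p=0$. Pairing with $K$ gives $\omega'\perp B(p,K)$, so $\omega'\in T_\omega S$ by (4). By (3), $(\omega',w)$ is tangent to $\mathcal K_S$, and so its image $(\omega',z')$ is tangent to $\mathcal N_S$.

But $d\tau(\omega',z')=0$, so $\omega'=z'=0$. Thus $w\in T_pN$. The reverse inclusion is automatic, and the same argument applies at every point of $N$. ∎

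## 3. Proof of Theorem 2

For treewidth at most $d$, the set $M$ is known to be convex [12, 13]. We need the stronger fact that its segments lift to paths from any prescribed starting point. Path lifting is used in a similar way for neural networks in [14].

**Lemma 5.** Let $G$ have treewidth at most $d$, and let $p,q\in X$. There are a continuous path $x(s)$ with $x(0)=p$, and a continuous function $\sigma(s)$ nondecreasing from $0$ to $1$, such that
$$\rho(x(s))=(1-\sigma(s))\rho(p)+\sigma(s)\rho(q),\qquad 0\le s\le1 .$$

*Proof.* After adding edges, we may order the vertices so that the earlier neighbours of each vertex $k>1$ form a nonempty clique $C_k$ of size at most $d$. We construct a semialgebraic path one vertex at a time. At each step we may reparametrize it by inserting pauses.

Suppose the path is constructed for the vertices before $k$. Let $\Sigma_s$ be the set of points at the required distances from $x_j(s)$, $j\in C_k$. Let $H_s$ be the affine hull of these $x_j(s)$.

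The required distances on the clique $C_k\cup\{k\}$ are realized in $\mathbb R^{2d}$ by $(\sqrt{1-\sigma}\,p,\sqrt\sigma\,q)$. The clique has at most $d+1$ vertices, so they are also realized in $\mathbb R^d$. Hence $\Sigma_s$ is nonempty. It is a single orbit of the group of isometries fixing $H_s$ pointwise. So it is a point or a connected sphere, unless $H_s$ is a hyperplane, when it may be a pair of mirror images.

Choose a semialgebraic selection $y(s)\in\Sigma_s$. Cut $[0,1]$ at finitely many points so that $y$ is continuous and $\dim H_s$ is constant on each open piece. Being bounded and semialgebraic, $y$ has one-sided limits, and these lie in the corresponding sets $\Sigma_s$.

Start vertex $k$ at $p_k$ and treat the cut points $s_0<1$, including $0$, from left to right.

- If $\Sigma_{s_0}$ is connected, pause the earlier vertices and move vertex $k$ along a circular arc in $\Sigma_{s_0}$ to $y(s_0+)$.
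- Otherwise $H_{s_0}$ is a hyperplane. By semicontinuity of dimension, so is $H_s$ on the next piece. If necessary, replace $y(s)$ on that piece by its reflection in $H_s$, so that $y(s_0+)$ is the current position.

This gives a continuous semialgebraic extension to vertex $k$. ∎

**Proof of (a).** Let $N$ be a connected critical manifold. The nullity of the Hessian is constant on $N$, and hence so is its index. Suppose the index is zero. Then $\Phi>\Phi(N)$ at all points near $N$ and outside it.

Apply Lemma 5 to $p\in N$ and a target $q$. Each $\rho_e(x(s))$ moves monotonically to $t_e$, so $\Phi(x(s))$ is nonincreasing by (L1). The path therefore cannot leave the compact set $N$. It ends at a target, so $\Phi(N)=0$ and $N$ consists of targets. This proves the first assertion.

Every trajectory is precompact and accumulates at a point of some critical manifold $N$. Near $N$ we have $|\nabla\Phi|\ge c\operatorname{dist}(\cdot,N)$ and $|\Phi-\Phi(N)|\le C\operatorname{dist}(\cdot,N)^2$. Hence $|\nabla\Phi|^2\ge c'|\Phi-\Phi(N)|$. This is the Łojasiewicz inequality with exponent $1/2$, so the trajectory converges exponentially to one point.

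The initial conditions that converge to a critical point with a negative Hessian eigenvalue form a null set. This is the usual consequence of the centre-stable manifold theorem [15], applied to the time-one map. So almost every trajectory converges to a target.

For small $\varepsilon$, the only critical points in $\{\Phi<\varepsilon\}$ are targets. The basin of the targets is the set of states whose trajectories enter this open set, so it is open.

**Proof of (b).** Order the vertices as in Lemma 5. In general position, the edge vectors from each vertex to its earlier neighbours are linearly independent. So $d\rho$ is block triangular of full row rank, and almost every configuration is regular. Preimages of null sets under $\rho$ are therefore null. Now apply Theorem 1 and (a).

**Proof of (c).** Let $p$ be an equilibrium with $z=\rho(p)\neq t$. We lift $z+s^2(t-z)$ to an analytic curve $x(s)$, for $|s|$ small, with $x(0)=p$.

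Start with the first edge, and place each further vertex over its base edge, whose length is nonzero. The coordinate along the base is analytic in $s$. The squared height is analytic, and it is nonnegative for both signs of $s$ because the triangle is realizable, as in Lemma 5. So it has an analytic square root, whose sign we choose to match $p$.

Since $p$ is critical, (L1) gives
$$\langle\nabla^2\Phi(p)x'(0),x'(0)\rangle=\frac{d^2}{ds^2}\Big|_{0}\Phi(x(s))=\sum_eu_e(z_e)(t_e-z_e)<0 .$$
For an analytic law every trajectory converges, by Łojasiewicz's theorem, and we conclude as in (a).

**Proof of (d).** By Theorem 1 we may assume that the function is Morse–Bott. Repeat the argument for the first assertion of (a), taking $q$ to be a global minimum. On the segment from $\rho(p)$ to $\rho(q)$, which lies in $M$, the cost is convex and is least at $\rho(q)$. So it is nonincreasing along the path, and the argument applies. ∎

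## 4. An obstruction that does not depend on the law

An *obstruction* is a pair $(z,K)$ such that $z\in\operatorname{int}M$, $K$ is a connected component of $\rho^{-1}(z)$, and $z\notin\operatorname{int}\rho(U)$ for some neighbourhood $U$ of $K$. Thus all length vectors near $z$ are realizable, but not all of them near $K$. We call $G$ *obstructed* if it has an obstruction.

**Lemma 6.** Let $G$ be obstructed. Then the points $z$ that occur in obstructions include a hypersurface patch in $\mathbb R^E$, and the conclusion of Theorem 3 holds.

*Proof.* Take $U$ to be a small open $\varepsilon$-neighbourhood of $K$, so that $z\notin\rho(\partial U)$. Choose an open ball $W\subset M$ about $z$ that misses $\rho(\partial U)$. Then
$$Z=W\cap\rho(U)=W\cap\rho(\overline U)$$
is a nonempty, proper, relatively closed semialgebraic subset of $W$.

Since $M$ has interior, Sard's theorem shows that regular configurations exist, and so they are dense. Hence $Z$ is the closure in $W$ of its interior. Its frontier separates $W$ and therefore has dimension $m-1$. Near a generic frontier point, the frontier is an analytic hypersurface with $Z$ on exactly one side. There $Z=\{h\ge0\}$, where $\pm h$ is one coordinate minus an analytic function of the others.

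Over each point of this hypersurface, the fibre of $\rho$ meets $U$ and misses $\partial U$. So it has a component in $U$, which proves the first assertion.

Choose a generic point $z^0$ of the hypersurface and a small closed cube $Q\subset W$ centred at it. We can arrange that on $Q$ each $\partial_eh$ is either identically zero, or has constant sign and modulus at least some $c>0$. Let $r$ be the half-width of $Q$, and put
$$T=\{t\in \operatorname{int}Q:\ h(t)<0,\ \ \|t-z^0\|_\infty+|h(t)|/c<r\}.$$
This is a nonempty open set of target vectors.

Fix $t\in T$ and any law for $t$. Let $z^*$ be any minimizer of $\psi(z)=\frac12\sum_e\int_{t_e}^{z_e}u_e$ on $Z\cap Q$. By (L1), moving any coordinate towards $t$ strictly lowers $\psi$. This has two consequences:

- $h(z^*)=0$.
- Whenever $z^*_e\ne t_e$, the derivative $\partial_eh$ is nonzero and has the sign of $z_e^*-t_e$. Otherwise replacing $z^*_e$ by $t_e$ would keep $h\ge0$.

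Hence $|h(t)|=h(z^*)-h(t)\ge c\|z^*-t\|_1$, so $z^*\in\operatorname{int}Q$.

The compact set $D=\overline U\cap\rho^{-1}(Q)$ satisfies $\rho(D)=Z\cap Q$ and $\rho(\partial D)\subset\partial Q$. Therefore $\min_D\Phi<\min_{\partial D}\Phi$. Since $t\notin Z$, the set $D$ is a trap. ∎

**Lemma 7.** Let $(z',K')$ be an obstruction for a connected subgraph $G'$ of $G$. If a configuration in $K'$ extends to some $p\in X$ with $\rho(p)\in\operatorname{int}M$, then $G$ is obstructed.

*Proof.* The component of the fibre through $p$ restricts into $K'$. Take for $U$ the preimage, under restriction, of the given neighbourhood of $K'$. ∎

**Lemma 8.** Let $d\ge2$, and let $G$ arise from a $d$-tree $G'$ by joining a new vertex $v$ to two nonadjacent vertices $a,b$. Then $G$ is obstructed.

*Proof.* Some $d$-clique separates $a$ from $b$ in $G'$. Take a generic configuration of $G'$, and reflect the component containing $b$ in the hyperplane of that clique. We obtain two configurations with the same edge lengths, in which all $(d+1)$-cliques are nondegenerate. Both are regular, and their fibre consists of finitely many orbits. Name them $p,q$ so that $r=|p_a-p_b|>|q_a-q_b|>0$.

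Give both new edges length $r/2$. Then $q$ extends to a regular configuration of $G$, so the length vector lies in $\operatorname{int}M$. Also $p$ extends, with $v$ at the midpoint of $p_ap_b$. If $va$ is shortened and all other lengths are kept, no realization restricts to a configuration near the orbit of $p$. ∎

The next lemma produces obstructions at vertices of degree $d+1$.

**Lemma 9.** Let $d\ge2$ and $m=dn-\binom{d+1}2$. Let $v$ have neighbours $0,\dots,d$, and put $F=G-v$. Let $p$ be a regular configuration of $F$ in which $p_0,\dots,p_d$ span a hyperplane $\Pi$. Let $\lambda\ne0$ satisfy $\sum\lambda_j=0$ and $\sum\lambda_jp_j=0$. Suppose $w$ is a flex of $p$ for which the affine function
$$\ell(y)=\sum_{j=0}^d\lambda_j\langle y-p_j,w_j\rangle$$
does not vanish identically on $\Pi$. Then $G$ is obstructed.

*Proof.* Trivial flexes give $\ell=0$. By the edge count, $w$ therefore spans the flexes of $p$ modulo the trivial ones. Let $\nu$ be a unit normal to $\Pi$. Number the neighbours so that $p_1,\dots,p_d$ are affinely independent; then $\lambda_0\ne0$.

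*Step 1: we may assume $\partial_\nu\ell\ne0$.* We use the classical projective invariance of flexes. Put $\hat p_i=(p_i,1)$, and let $\hat w_i$ be the linear form $(y,\eta)\mapsto\langle y-\eta p_i,w_i\rangle$. Flexes correspond to systems of linear forms with
$$\hat w_i(\hat p_i)=0,\qquad \hat w_i(\hat p_j)+\hat w_j(\hat p_i)=0\quad(ij\in E(F)).$$
For a linear map $L$ near the identity, these equations persist under $\hat p_i\mapsto c_iL\hat p_i$ and $\hat w_i\mapsto c_i\hat w_iL^{-1}$. Here $c_i$ normalizes the last coordinate to 1.

Choose $y^*\in\Pi$ with $\ell(y^*)\ne0$. Let $L^{-1}$ fix $\Pi\times\{1\}$ pointwise and send $(\nu,0)$ to $(\nu,0)+\varepsilon(y^*,1)$. This leaves $p_0,\dots,p_d$ and $\ell|_\Pi$ unchanged, and it adds $\varepsilon\ell(y^*)$ to $\partial_\nu\ell$. For small $\varepsilon$ the configuration remains regular.

*Step 2: reflection.* Place $v$ at $y\notin\Pi$. The vectors $y-p_j$ span $\mathbb R^d$, and $\lambda$ is their only linear relation up to scale. So $w$ extends to a flex of $G$ exactly when $\ell(y)=0$. Hence $(p,y)$ is regular exactly when $\ell(y)\ne0$.

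The set $\Lambda=\{\ell=0\}$ is a hyperplane different from $\Pi$. If $y\in\Lambda\setminus\Pi$, then its mirror image $\bar y$ in $\Pi$ has $\ell(\bar y)\neq0$, by Step 1. Therefore
$$\rho(p,y)=\rho(p,\bar y)\in\operatorname{int}M\qquad(y\in\Lambda\setminus\Pi).\tag{5}$$

Near the orbit of $p$, the configurations of $F$ with the same edge lengths are the rotations of an analytic curve $p(s)$ with $p(0)=p$ and $p'(0)=w$. For $y\notin\Pi$, let $y(s)$ be the analytic motion of $y$ that keeps its distances to $p_1(s),\dots,p_d(s)$ fixed. Put $f_y(s)=|y(s)-p_0(s)|^2$. Differentiating $\sum_j\lambda_j|y(s)-p_j(s)|^2$ gives
$$\lambda_0f_y'(0)=-2\ell(y).\tag{6}$$

*Step 3: $f_y$ is nonconstant for some $y\in\Lambda\setminus\Pi$.* Suppose not. Take affinely independent $y_1,\dots,y_d\in\Lambda$ on one side of $\Pi$, and let $y_{ik}$ be their midpoints. All these points move at fixed distances from all of $p_0(s),\dots,p_d(s)$.

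The derivative at $0$ of the signed volume of $p_0(s),\dots,p_d(s)$ is a nonzero multiple of $\sum_j\lambda_j\langle\nu,w_j\rangle=\partial_\nu\ell$. So these $d+1$ points affinely span $\mathbb R^d$ for small $s\ne0$.

The affine function
$$x\mapsto|x-y_i(s)|^2+|x-y_k(s)|^2-2|x-y_{ik}(s)|^2$$
equals $\frac12|y_i-y_k|^2$ at each $p_j(s)$, and hence everywhere. It follows that $y_{ik}(s)$ is still the midpoint and that $|y_i(s)-y_k(s)|$ is constant.

So $y_1,\dots,y_d$ move rigidly. Relative to them, each $p_j(s)$ has at most two possible positions. By continuity, $p_0,\dots,p_d$ move rigidly too, which contradicts the change of volume.

*Step 4: the obstruction.* Take $y_0\in\Lambda\setminus\Pi$ with $f_{y_0}$ nonconstant, and an arbitrarily small $s_1$ with $f'_{y_0}(s_1)\ne0$. By (6), there are points $y$ arbitrarily near $y_0$ for which $f_y'(0)$ and $f_y'(s_1)$ have opposite signs. The analytic function $f_y$ then has a strict local extremum at some $s^*$ between $0$ and $s_1$.

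Put $p^*=(p(s^*),y(s^*))$. By (5) and continuity, $\rho(p^*)\in\operatorname{int}M$. A configuration near the orbit of $p^*$ that has the same lengths on all edges except $v0$ is a rotation of $(p(s),y(s))$, with $s$ near $s^*$. So this orbit is a component of its fibre. Near it, with the other lengths fixed, the length of $v0$ can change in only one direction. This is an obstruction. ∎

## 5. Proof of Theorem 3

By Lemma 6 it suffices to show that $G$ is obstructed. For the subdivided $K_{d+2}$ this is Lemma 8, since $K_{d+2}$ minus an edge is a $d$-tree.

For Laman graphs we use the following result, in which a single edge counts as a Laman graph.

**Theorem (Jackson and Jordán [16]).** Let $a,b,c$ be distinct vertices of a Laman graph. It has a regular planar configuration with $a,b,c$ collinear if and only if it does not contain three Laman subgraphs whose pairwise vertex intersections are $\{a\}$, $\{b\}$ and $\{c\}$.

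Let $G$ be a Laman graph that is not a 2-tree. We use induction on $n$. There is a vertex $v$ of degree 2 or 3. Put $F=G-v$, which is connected by the edge count.

### Degree 2

Let $a,b$ be the neighbours of $v$. The graph $F$ is Laman. If it is a 2-tree, then $a,b$ are nonadjacent and Lemma 8 applies.

Otherwise $F$ is obstructed, by induction. The length vectors of configurations of $F$ with $p_a=p_b$ form a closed semialgebraic set of dimension at most $2|V(F)|-5=|E(F)|-2$. By Lemma 6, $F$ has an obstruction $(z',K')$ with $z'$ outside this set.

All realizations of all vectors near $z'$ then satisfy $\delta\le|p_a-p_b|\le R$, for some $\delta,R>0$. Give both edges at $v$ length $R$. Every such realization extends to $v$, even after small changes of these two lengths. So Lemma 7 applies.

### Degree 3

Let $a,b,c$ be the neighbours of $v$. A regular configuration of $F$ has a one-dimensional space of flexes modulo trivial ones.

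Call a pair of vertices *implied* if the flexes of a generic configuration of $F$ preserve its distance to first order. The same then holds at every regular configuration, because the relevant minors vanish identically. The pairs $ab,bc,ac$ are not all implied. Otherwise a nontrivial flex of a generic configuration of $F$ would extend to $v$, contradicting Laman's theorem.

**Case 1: at least two of the pairs, say $ab$ and $ac$, are not implied.** Then $F+ab$ is Laman. It has no Laman subgraph that contains $a,c$ and avoids $b$, since such a subgraph would lie in $F$ and make $ac$ implied.

By the Jackson–Jordán theorem, $F+ab$ has a regular configuration with $p_j=(x_j,0)$ for $j=a,b,c$. After a perturbation, the $x_j$ are distinct. This configuration is regular for $F$, and it has a flex $w$ of $F$ that changes $|p_a-p_b|$ to first order.

Let $\xi_j$ be the first coordinate of $w_j$. Suppose the function $\ell$ of Lemma 9 vanished on the first axis. Then $\sum\lambda_j\xi_j=0$ and $\sum\lambda_j\xi_jx_j=0$, so $(\lambda_j\xi_j)$ is a multiple of $\lambda$. All $\lambda_j$ are nonzero, so $\xi_a=\xi_b=\xi_c$, a contradiction. Hence Lemma 9 applies.

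In the remaining cases, label the vertices so that $ab$ and $bc$ are implied and $ac$ is not.

**Case 2: $F-b$ contains no path from $a$ to $c$.** Then $\{v,b\}$ separates $G$. So $G$ is the union of two smaller graphs $G_1,G_2$ that share exactly the edge $vb$ and its ends. Both are Laman, by the edge count.

Two 2-trees glued along an edge form a 2-tree, so we may assume that $G_1$ is not a 2-tree. By induction it has an obstruction $(z',K')$. Scale a regular configuration of $G_2$ so that its length on $vb$ agrees with $z'$. Realizations of $G_1$ and $G_2$ with the same length on $vb$ can always be glued. So the combined length vector lies in $\operatorname{int}M$, and Lemma 7 applies.

**Case 3: $F-b$ contains a path from $a$ to $c$.** Choose a generic configuration $p$ of $F$ in which $|p_a-p_b|$ exceeds the total length of this path. Its length vector is a regular value. Let $C$ be the component of its fibre that contains $p$, a compact manifold.

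On $C$ the distances $ab$ and $bc$ are constant. The unsigned angle $\theta=\angle abc$ is not constant, and the short path keeps it below $\pi$. Let $\theta_1<\pi$ be its maximum on $C$. By Sard's theorem, $\theta|_C$ attains a regular value $\theta_0\in(0,\theta_1)$. Put
$$\alpha=\tfrac12(\theta_1+\theta_0),\qquad\beta=\tfrac12(\theta_1-\theta_0).$$
Give $vb$ length 1, and choose the lengths of $va$ and $vc$ so that $\angle abv=\alpha$ and $\angle vbc=\beta$. Call the resulting length vector $z$. A point of $C$ extends to a realization of $z$ exactly when $\theta=\alpha\pm\beta$, that is, when $\theta\in\{\theta_0,\theta_1\}$.

An extension with $\theta=\theta_0$ is regular. Indeed, a flex of it preserves $ab$ and $bc$ to first order. The triangles $abv$ and $vbc$ are nondegenerate, so the flex is trivial on $\{a,b,c,v\}$ and annihilates $d\theta$. Since $\theta_0$ is a regular value, the flex is trivial on $F$ as well. Thus $z\in\operatorname{int}M$.

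Let $K$ be the component of $\rho^{-1}(z)$ through an extension with $\theta=\theta_1$. Let $U$ consist of the configurations whose restriction to $F$ is close to $C$ and has $\theta>\alpha$. Lengthen $vc$ slightly and keep the other lengths fixed. This increases $\beta$. A realization in $U$ would restrict to a point of $C$ with $\theta=\alpha+\beta>\theta_1$, which is impossible. So $(z,K)$ is an obstruction.

This completes the induction. ∎

## 6. Proof of Theorem 4

Call a connected graph *bad* if, for some gains $k_e\ge0$, some configuration $q$ and some compact set $D$, the function $\Phi=\frac14\sum_ek_e(\rho_e-\rho_e(q))^2$ satisfies
$$0<\min_D\Phi<\min_{\partial D}\Phi .\tag{7}$$
These inequalities persist under small changes of $k$ and $q$. So every bad graph satisfies the conclusion of Theorem 4.

**A connected graph $G$ with a bad minor $H$ is bad.** Partition $V(G)$ into connected branch sets for $H$. Choose a representative and a spanning tree in each branch set, and one edge of $G$ for each edge of $H$. Extend $q$ to be constant on branch sets. Give the chosen edges the gains of $H$, the tree edges gain $\kappa$, and all other edges gain 0.

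Let $D_G$ consist of the configurations whose representatives form a point of $D$ and whose squared tree-edge lengths sum to at most $\delta$. As $\delta\to0$, the energy of the chosen edges approaches the $H$-energy of the representatives, uniformly on $D_G$. Fix $\delta$ small. Then take $\kappa$ large, so that the energy is large wherever that sum equals $\delta$. This gives (7) for $D_G$.

**$K_{d+2}$ is bad.** Take $q$ generic and two vertices $a,b$. Obtain $q'$ by reflecting $a$ in the hyperplane of the remaining $d$ vertices. Only the length of $ab$ changes, and the orbit of $q'$ is isolated among the realizations of the other lengths. Let $D$ be a small closed neighbourhood of this orbit. Give $ab$ a sufficiently small positive gain, and all other edges gain 1.

**The octahedron $K_{2,2,2}$ is bad for $d=3$.** Delete a vertex $v$. Place its four neighbours at $\pm e_1,\pm e_2$ and the remaining vertex at $e_3$. This configuration is regular, because the three edge vectors at each of the four neighbours are linearly independent.

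Put $\lambda_j=1$ at $\pm e_1$ and $\lambda_j=-1$ at $\pm e_2$. Then $w_j=\lambda_j(p_j+e_3)$, with $w=0$ at $e_3$, is a flex, and $\ell(y)=4\langle y,e_3\rangle-4$. Lemmas 9 and 6 apply.

**Conclusion.** Graphs of treewidth greater than 2 have a $K_4$ minor, which proves the last sentence of the theorem.

A graph of minimum degree at least 3 has a $K_4$ minor (Dirac). A graph of minimum degree at least 4 has a $K_5$ or $K_{2,2,2}$ minor (Halin and Jung; see [17]). So if $G$ is not bad, every minor of $G$ has a vertex of degree at most $d$. By induction, every simple minor on $k\ge d$ vertices has at most $dk-\binom{d+1}2$ edges.

A minor that attains this bound is a $d$-tree. For $k=d$ it is $K_d$. For $k>d$, a vertex $v$ of minimum degree must have degree exactly $d$, and deleting it leaves a $d$-tree by induction. If two neighbours $a,b$ of $v$ were nonadjacent, contracting $va$ would violate the bound. So the neighbours form a clique.

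A rigid graph has at least $dn-\binom{d+1}2$ edges. Hence it is either bad or a $d$-tree. ∎

## 7. Two examples

**The equivariant Morse property is not generic for Laman graphs.** Join $a$ and $b$ to each of $c_1,\dots,c_5$, and add the edge $c_1c_2$. This is a Laman graph. Take the law $1-t_e/z$ of [1] and the realizable vector
$$t_{ac_i}=2,\qquad t_{bc_i}=4,\qquad t_{c_1c_2}=4.$$
Put the nonadjacent agents $a,b$ at the origin. Take $|p_{c_i}|^2=3$, the zero of $u_{ac_i}+u_{bc_i}$, and $|p_{c_1}-p_{c_2}|=2$.

Each $c_i$ is then in equilibrium. So are $a$ and $b$, provided $\sum_iu_{ac_i}(3)\,p_{c_i}=0$. This condition says that $p_{c_1}+p_{c_2}$, $p_{c_3}$, $p_{c_4}$, $p_{c_5}$ close up to a quadrilateral with sides $\sqrt8,\sqrt3,\sqrt3,\sqrt3$. Such quadrilaterals flex, so there is a continuum of noncongruent equilibria. Small perturbations of the law and of $t$ only perturb the radii and the four side lengths, so the continuum persists.

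**Exceptional targets exist for 3-trees.** Let $d=3$, and join four vertices to a triangle $abc$. Let $p$ place $a,b,c$ at $-e_1,0,e_1$ and the other four vertices at $\pm e_2,\pm e_3$. Set $t_{ab}=t_{bc}=2$ and $t_{ac}=7/2$, and set $t_e=\rho_e(p)$ on the other twelve edges. These lengths are realized by four nondegenerate tetrahedra.

Use the standard law, with gain 1 on the triangle and gain $\kappa$ elsewhere. Then $p$ is an equilibrium. Rotating the four outer vertices independently about the first axis, and applying rigid rotations, gives a manifold $N$ of equilibria for every $\kappa$.

Write the Hessian at $p$ as $H_0+\kappa H_1$. Here $H_1\succeq0$, and both summands annihilate $T_pN$. A vector $w\in\ker H_1$ is a flex of the twelve edges. So $\langle y,w_a-2w_b+w_c\rangle$ takes the same value for $y=\pm e_2,\pm e_3$, and this value is zero. After subtracting a trivial flex, $w_a,w_b,w_c$ are therefore parallel to $e_1$, and
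$$\langle H_0w,w\rangle=|w_a-w_b|^2+|w_b-w_c|^2+\tfrac{17}2|w_a-w_c|^2 .$$
This vanishes only for $w\in T_pN$.

For large $\kappa$, the Hessian is thus positive definite transversally to $N$ at $p$. So $p$ is a local minimum. By the Łojasiewicz estimate of Section 3, all trajectories that start near $p$ converge to points of $N$, none of which is a target.
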